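\documentclass[leqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Sthm}{Theorem}
\renewcommand{\theSthm}{\Alph{Sthm}}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\qq}{\mathcal Q}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\Hat}{H^1_{at}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Local atoms for Hardy spaces of semigroups]{Local atoms for Hardy spaces
of semigroups: necessary and sufficient conditions, sums, and fractional powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $e^{-tL}$ be a bounded analytic semigroup whose kernel has a polynomial
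upper bound, and let $H^1(L)$ be defined by its radial maximal function. We
determine exactly when $H^1(L)$ is a local atomic Hardy space. This property
always passes from operators $L_1,\dots,L_N$ of the same order, acting in
separate variables, to their sum. More generally, the Hardy space of the sum
depends only on the Hardy spaces of the summands. Moreover, $H^1(L^\nu)=H^1(L)$
for $0<\nu<1$. This removes the Gaussian bounds and the quantitative hypotheses
from the theorems of Kania-Strojec, Plewa, and Preisner. As an application we
characterize the potentials $0\le V\in L^1_{loc}(\R^n)$ for which
$H^1(-\Delta+V)$ is a local atomic space.
\end{abstract}
\maketitle

\section{Background and main results}

\subsection{Introduction}
The classical Hardy space consists of those $f\in L^1(\R^n)$ for which
$\sup_{t>0}|H_tf|$ is integrable, where $H_t=e^{t\Delta}$. Its elements are sums
of atoms of mean zero, see \cite{Latter,CW}. If only $t\le1$ is allowed, then
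atoms of radius one need no cancellation \cite{Goldberg}. For many semigroups
$T_t=e^{-tL}$ the analogous space $H^1(L)$ has such local atoms, at a scale that
varies from point to point.

Kania-Strojec, Plewa, and Preisner \cite{KPP} encode the scale by a covering
$\qq$ of a product of intervals $X\subseteq\R^n$. For nonnegative self-adjoint
$L$ they prove that $H^1(L)$ is the local atomic space $\Hat(\qq)$ if
\begin{equation}\label{poisson}
0\le T_t(x,y)\le Ct^{\gamma}(t+|x-y|^2)^{-n/2-\gamma}
\end{equation}
for some $\gamma\in(0,1)$, and if the estimates
\begin{equation}\label{old}
\begin{split}
&\int_{(Q^{**})^c}\sup_{t>0}t^\delta T_t(x,y)\,dx\le Cd_Q^{2\delta},\\
&\int_{Q^{**}}\sup_{t<d_Q^2}t^{-\delta}|T_t(x,y)-H_t(x,y)|\,dx\le Cd_Q^{-2\delta}
\end{split}
\end{equation}
hold with $\delta=0$ for $Q\in\qq$, $y\in Q^*$. (A stable kernel may replace
$H_t$.) Their main theorems treat sums $L_1+\dots+L_N$ and fractional powers.
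These require Gaussian bounds, and \eqref{old} for all small $\delta>0$. A
weighted version is given in \cite{KS}. Other criteria can be found in \cite{DZ}
for Schr\"odinger operators and in \cite{YZ,BDL} on spaces of homogeneous type.
All these criteria are sufficient conditions, obtained by comparing $T_t$ with a
regular model kernel.

Here we give conditions that are necessary as well as sufficient, with no model
kernel. We then show that the theorems on sums and fractional powers need neither
Gaussian bounds nor \eqref{old}. Positivity and self-adjointness are also dropped.

\subsection{Notation}
Let $Y_1,\dots,Y_\ell$ be metric spaces with Borel regular measures, in which
balls have finite positive measure and, for some $0<\kappa_1\le\kappa_2$,
\begin{equation}\label{RD}
c\lambda^{\kappa_1}|B(x,r)|\le|B(x,\lambda r)|\le C\lambda^{\kappa_2}|B(x,r)|,
\qquad\lambda\ge1.
\end{equation}
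We give $Y=Y_1\times\dots\times Y_\ell$ the product measure $dx$ and the metric
$d=\max d_i$. The main example is $Y_i=\R$, where the balls of $Y$ are cubes.
Let $X\subseteq Y$ be open. Functions on $X$ are extended by zero. Put
\[
\Phi_r^\e(x,y)=\prod_{i=1}^\ell\frac1{|B(x_i,r+d_i(x_i,y_i))|}
\Big(\frac r{r+d_i(x_i,y_i)}\Big)^\e .
\]

\begin{Defn}
An operator $L$ has \emph{order} $\alpha>0$ if $T_t=e^{-tL}$ is a strongly
continuous semigroup on $L^2(X)$, with a complex-valued integral kernel, and for
some $\e\in(0,1]$
\begin{align}
|T_{r^\alpha}(x,y)|&\le C\Phi_r^{2\e}(x,y),&&r>0,\tag{$S_1$}\label{S1}\\
\|T_t-T_s\|_{L^2\to L^2}&\le C|\log(t/s)|,&&s,t>0.\tag{$S_2$}\label{S2}
\end{align}
\end{Defn}

Condition \eqref{S2} holds for every bounded analytic semigroup, in particular
for nonnegative self-adjoint $L$. The bound \eqref{poisson} implies \eqref{S1}
with $\alpha=2$ and $\e=\gamma/n$. Unlike \eqref{poisson}, condition \eqref{S1}
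is preserved by tensor products. We may always decrease $\e$. We write
\[
\Phi_r=\Phi_r^\e,\qquad P_r=T_{r^\alpha},\qquad m_t(y)=\int_XT_t(x,y)\,dx .
\]
The space $H^1(L)$ consists of all $f\in L^1(X)$ with
$\|f\|_{H^1(L)}=\|\sup_{t>0}|T_tf|\|_1<\infty$. The supremum is taken in the
lattice sense or, equivalently, over rational $t$.

For $z\in X$, a \emph{$(z,r)$-block} is a function $b$ that vanishes outside
$B(z,r)\cap X$ and satisfies $\|b\|_2\le|B(z,r)|^{-1/2}$. A \emph{bump} is a
function $u$ on $X$ such that, for some $z\in Y$ and $r>0$,
\[
\|u\|_{z,r}:=\Big(\int_X\frac{|u(x)|^2}{\Phi_r(x,z)}\,dx\Big)^{1/2}\le1 .
\]

\begin{Defn}
A \emph{scale function} is a $1$-Lipschitz function $\rho:X\to(0,\infty)$, or
$\rho\equiv\infty$, such that $|B(z,r)\cap X|\ge c|B(z,r)|$ for $z\in X$,
$r\le\rho(z)$. A \emph{$\rho$-atom} of radius $r_a=r$ is a $(z,r)$-block $a$
with $r\le\rho(z)$, which has mean zero if $r<\rho(z)$. The space $\Hat(\rho)$
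consists of the sums $\sum\lambda_ka_k$ of $\rho$-atoms, with norm
$\inf\sum|\lambda_k|$. We put
\[
\Lambda(z,r)=\log\big(2+\rho(z)/r\big).
\]
\end{Defn}

These spaces include those of \cite{KPP}. Every admissible covering $\qq$ has a
scale function with $\rho\simeq d_Q$ on each $Q\in\qq$, and then
$\Hat(\qq)=\Hat(\rho)$. The product covering
$\qq_1\boxtimes\dots\boxtimes\qq_N$ corresponds to $\min_i\rho_i(x_i)$. The
definitions and the proof are in the Appendix.

All our Hardy spaces are Banach spaces continuously embedded in $L^1(X)$. By the
closed graph theorem, inclusions between them are continuous, and equalities
come with equivalent norms.

\subsection{Main results}
Throughout, $L$ has order $\alpha$. Our basic tool is the following decomposition.

\begin{Sthm}\label{thmA}
A function $f$ is in $H^1(L)$ if and only if
$f=\sum_k\lambda_k(I-P_{r_k})b_k$, where $b_k$ are $(z_k,r_k)$-blocks and
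$\sum|\lambda_k|<\infty$. Moreover, $\|f\|_{H^1(L)}\simeq\inf\sum|\lambda_k|$.
\end{Sthm}

For self-adjoint operators with Gaussian bounds, Song and Yan \cite{SY} obtained
an atomic decomposition from the maximal function, for all $H^p$ with $p\le1$.
Their proof uses finite propagation speed, which is not available here. We treat
only $p=1$. Molecules of the above form appear in \cite{BZ}.

Given a scale function $\rho$, consider the following conditions, where
$1/\infty=0$ and the suprema are over all $\rho$-atoms:
\begin{gather}
\Big(\frac1{|B(z,r)|}\int_{B(z,r)\cap X}|1-m_{r^\alpha}|^2\Big)^{1/2}
\le\frac C{\Lambda(z,r)},\qquad z\in X,\ r>0,\tag{$C_1$}\label{C1}\\
\sup_a\int_{r_a^\alpha}^\infty\|T_ta\|_1\,\frac{dt}t<\infty,\tag{$C_2$}\label{C2}\\
\lim_{K\to\infty}\ \sup_a\|P_{Kr_a}a\|_1=0.\tag{$C_3$}\label{C3}
\end{gather}

\begin{Sthm}\label{thmB}
Let $\rho$ be a scale function.
\begin{enumerate}
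\item $H^1(L)\subseteq\Hat(\rho)$ if and only if \eqref{C1} holds.
\item $H^1(L)\supseteq\Hat(\rho)$ if and only if \eqref{C2} holds.
\item $H^1(L)=\Hat(\rho)$ if and only if \eqref{C1} and \eqref{C3} hold.
\end{enumerate}
\end{Sthm}

No rate of convergence is required in \eqref{C3}. Logarithmic cancellation
conditions like \eqref{C1} are known from the theory of approximate atoms and
$T1$ theorems on local spaces \cite{DaYu,DLPV,BLL}. For $\rho\equiv\infty$,
\eqref{C1} says that $m_t=1$, which is familiar from the comparison of $BMO$ with
$BMO_L$ \cite{DY,DDSY}. Assumption \eqref{S2} cannot be omitted: $L=-\Delta+i$
has the classical Hardy space, but $m_t=e^{-it}$.

Next, let $X=X_1\times\dots\times X_N$, where each $X_i$ lies in its own ambient
space as above. Let $L_i$ have order $\alpha$ on $X_i$, and let
$L=L_1+\dots+L_N$ be defined by $T_t=T_t^{[1]}\otimes\dots\otimes T_t^{[N]}$.
Then $L$ has order $\alpha$. We write $\hat x_i$ for the variables other than $x_i$.

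\begin{Sthm}\label{thmC}
\begin{enumerate}
\item A function $f$ is in $H^1(L)$ if and only if $f=\sum\lambda_ku_k$, where
$\sum|\lambda_k|<\infty$ and each $u_k$ is a bump such that, for some $i=i(k)$,
\begin{equation}\label{slice}
\int\|u_k(\cdot,\hat x_i)\|_{H^1(L_i)}\,d\hat x_i\le1 .
\end{equation}
In particular, if $L_1',\dots,L_N'$ have a common order and
$H^1(L_i)\subseteq H^1(L_i')$ for all $i$, then
$H^1(L)\subseteq H^1(L_1'+\dots+L_N')$.
\item Let $\rho(x)=\min_i\rho_i(x_i)$, where $\rho_i$ are scale functions. If
$H^1(L_i)=\Hat(\rho_i)$ for all $i$, then $H^1(L)=\Hat(\rho)$. The same is true
with $\subseteq$, or with $\supseteq$, in place of equality.
\end{enumerate}
\end{Sthm}

\begin{Sthm}\label{thmD}
If $L$ has order $\alpha$ and $0<\nu<1$, then $L^\nu$ has order $\alpha\nu$ and
$H^1(L^\nu)=H^1(L)$.
\end{Sthm}

\subsection{Applications}

\subsubsection{Sums and fractional powers}
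Theorems \ref{thmC} and \ref{thmD}, with the Appendix, give at once the following
form of the main theorems of \cite{KPP}.

\begin{Cor}\label{corsum}
Let $L_i$ be nonnegative self-adjoint operators on products of intervals, each
satisfying \eqref{poisson} and $H^1(L_i)=\Hat(\qq_i)$. Then, for $0<\nu\le1$,
\[
H^1\big((L_1+\dots+L_N)^\nu\big)=H^1(L_1^\nu+\dots+L_N^\nu)
=\Hat(\qq_1\boxtimes\dots\boxtimes\qq_N).
\]
\end{Cor}

In particular, \eqref{old} with $\delta=0$ is enough. The corollary applies to
the Bessel, Laguerre, and Schr\"odinger operators studied in \cite{KPP}. Sums
$\sum L_i^{\nu_i}$ with different exponents are covered by Theorem \ref{thmC}
too. One raises the metric of $X_i$ and $\rho_i$ to the power
$\nu_i/\max_j\nu_j$, which makes the orders equal and the atoms anisotropic.

\subsubsection{Schr\"odinger operators}
Let $L=-\Delta+V$ on $\R^n$, $n\ge1$, with $0\le V\in L^1_{loc}$. For a cube
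$B=B(z,r)$ put
\[
\EE(z,r)=\inf_{\varphi\in W^{1,2}(B)}\frac1{|B|}\int_B
\big(r^2|\nabla\varphi|^2+|1-\varphi|^2+r^2V|\varphi|^2\big)\le1 .
\]
By the Poincar\'e inequality, $\EE(z,r)\simeq\min(1,r^2\lambda)$, where $\lambda$
is the lowest Neumann eigenvalue of $-\Delta+V$ on $B$. This is a local form of
the scattering length, cf.\ \cite{Taylor}.

\begin{Cor}\label{corS}
Let $\rho$ be a finite scale function on $\R^n$. Then $H^1(-\Delta+V)=\Hat(\rho)$
if and only if there are $C,c>0$ and $K\ge1$ such that, for all $z$ and $r$,
\begin{equation}\label{Econd}
\EE(z,r)\le C/\Lambda(z,r)\qquad\text{and}\qquad\EE(z,K\rho(z))\ge c .
\end{equation}
\end{Cor}

\begin{Cor}\label{corex}
Let $n\ge3$, $\sigma\ge0$, and $V(x)=1+|x|^{-2}\big(\log(e+1/|x|)\big)^{-\sigma}$.
Then $H^1(-\Delta+V)$ is Goldberg's space $\Hat(1)$ if and only if $\sigma\ge1$.
None of these potentials satisfies \eqref{old} with $\delta>0$, for any covering.
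\end{Cor}

\subsection{Organization of the paper}
Section \ref{sec2} contains kernel estimates and the facts on local spaces that
we need. Theorems \ref{thmA}--\ref{thmD} are proved in Section \ref{sec3}, and
Corollaries \ref{corS} and \ref{corex} in Section \ref{sec4}. The Appendix
relates coverings to scale functions.

\section{Preliminaries}\label{sec2}

\subsection{Auxiliary estimates}
Let $\MM$ be the strong maximal operator on $Y$, taken over all products of open
balls that contain the point. It is bounded on $L^q$, $q>1$, and $\MM g$ is lower
semicontinuous. The following estimates hold for every exponent in $(0,2]$ in
place of $\e$, with a fixed $\kappa$:
\begin{gather}
\Phi_r(x,y)\simeq\Phi_r(y,x)\le|B(y,r)|^{-1},\qquad
(1+d(x,y)/r)^\delta\,\Phi_r^\e(x,y)\le\Phi_r^{\e-\delta}(x,y),\label{F1}\\
\Phi_r(x',y)\le C(1+d(x,x')/r)^\kappa\,\Phi_r(x,y),\qquad
\Phi^\e_{sr}\le C\max(s^{\ell\e},s^{-\kappa})\,\Phi^\e_r,\label{F2}\\
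\int_Y\Phi_r(x,y)|g(y)|\,dy\le C\MM g(x),\qquad
\int_Y\Phi_r(x,y)\,dy\le C,\label{F3}\\
\int_Y\Phi_s(x,y)\Phi_r(y,w)\,dy\le C\Phi_r(x,w),\qquad s\le Cr.\label{F4}
\end{gather}
They follow from doubling, one factor at a time. For \eqref{F3}, use dyadic
annuli. For \eqref{F4}, note that in a single factor, for each $y$, one of the two
kernels is at most $C\Phi_r(x,w)$, and integrate the other. We use
\eqref{F1}--\eqref{F4} freely. In particular, $\Phi_r(x,y)$ changes by a bounded
factor if $x$ moves by $Cr$, and $|T_t|\le C\Phi_r$ for $t\simeq r^\alpha$.

The operators $T_t$ are uniformly bounded on $L^1$ and $L^2$, so
\begin{equation}\label{mono}
\|T_tu\|_1\le C\|T_su\|_1,\qquad 0\le s\le t.
\end{equation}
If $f\in L^2$ vanishes outside a ball $B$, then $T_tf\to f$ as $t\to0$, in
$L^1(2B)$ by $L^2$-continuity and in $L^1((2B)^c)$ by \eqref{S1}. Hence $T_t$ is
strongly continuous on $L^1$, and $|f|\le\sup_t|T_tf|$ a.e.

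\begin{Lem}\label{time}
There is $\theta>0$ such that, for $s\le t=r^\alpha$, the kernel of $T_t(I-T_s)$
is bounded by $C(s/t)^\theta\Phi_r$.
\end{Lem}

\begin{proof}
Write $T_t(I-T_s)=T_{t/3}(T_{t/3}-T_{t/3+s})T_{t/3}$. By \eqref{S1}, \eqref{S2},
and \eqref{F2}, its kernel is at most
\[
C\frac st\,|B(x,r)|^{-1/2}|B(y,r)|^{-1/2}
\le C\frac st\,(1+d(x,y)/r)^\kappa\,\Phi_r^{2\e}(x,y).
\]
It is also at most $C\Phi_r^{2\e}$. Take the geometric mean with weights $\theta$
and $1-\theta$, where $\theta\kappa\le\e$.
\end{proof}

Put $\eta=\e/4$ and $w_{z,r}(x)=(1+d(x,z)/r)^\eta$. We need two more norms:
\[
[u]_{z,r}=\int|u|\,w_{z,r},\qquad
\tn u_{z,r}=\inf\sum_j|c_j|\,w_{z,r}(x_j).
\]
The infimum is over all representations $u=\sum c_jb_j$ with $(x_j,r)$-blocks
$b_j$. Also let $A_rg(x)=\sup_{s\le r}\int\Phi_s(x,y)|g(y)|\,dy$.

\begin{Lem}\label{norms}
Uniformly in $z$ and $r$:
\begin{enumerate}
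\item[(a)] $[u]_{z,r}\le C\tn u_{z,r}\le C\|u\|_{z,r}$.
\item[(b)] $[T_tu]_{z,r}\le C[u]_{z,r}$ for $t\le r^\alpha$, and
$\tn{T_tu}_{z,r}\le C[u]_{z,r}$ for $t\simeq r^\alpha$.
\item[(c)] If $s\le2r$, then a block of radius $r$ equals $\sum c_jb_j$, where
$b_j$ are blocks of radius $s$ and $\sum|c_j|\le C$.
\item[(d)] $A_r$ is bounded on $L^2(Y,\Phi_r(x,z)^{\pm1}dx)$. So are its
analogues acting in only some of the variables.
\end{enumerate}
\end{Lem}

\begin{proof}
Take a maximal $r$-separated set $\{x_j\}\subseteq X$ and a partition of $X$ into
sets $E_j\subseteq B(x_j,r)$. Then $u\chi_{E_j}$ is
$c_j=|B(x_j,r)|^{1/2}\|u\chi_{E_j}\|_2$ times a block. Since $2\eta<\e$,
\[
\sum_jc_jw_{z,r}(x_j)\le C\|u\|_{z,r}
\Big(\sum_j|B(x_j,r)|\,\Phi_r(x_j,z)\,w_{z,r}(x_j)^2\Big)^{1/2}\le C\|u\|_{z,r}.
\]
This gives the second inequality in (a), and the first is clear. The same
partition at scale $s$ and the Cauchy--Schwarz inequality give (c).

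The first part of (b) follows from $w_{z,r}(x)\le w_{z,r}(y)w_{y,r}(x)$ and
\eqref{S1}. For the second part, note that
$|T_t(u\chi_{E_j})|\le C\|u\chi_{E_j}\|_1\Phi_r(\cdot,x_j)$. By (a), the norm
$\tn{\cdot}_{x_j,r}$ of this function is at most $C\|u\chi_{E_j}\|_1$. Now use
$\tn{\cdot}_{z,r}\le w_{z,r}(x_j)\tn{\cdot}_{x_j,r}$ and sum.

In (d) the weight is a product, and $A_r$ is dominated by the composition of its
one-factor analogues. So we may assume $\ell=1$. Let $\omega=\Phi_r(\cdot,z)$,
and let $\Phi_r$ also denote the integral operator. Then
\[
A_rg(x)\le C\MM(g\chi_{B(x,r)})(x)+C\Phi_r|g|(x).
\]
Since $\omega\simeq\omega(x)$ on $B(x,r)$, the first term is at most
$C\omega(x)^{\mp1/2}\MM(g\omega^{\pm1/2})(x)$. For the second, \eqref{F4} gives
$\Phi_r\omega\le C\omega$. The Cauchy--Schwarz inequality yields
$(\Phi_r|g|)^2\le C\Phi_r(|g|^2)$ and
$(\Phi_r|g|)^2\le C\omega\,\Phi_r(|g|^2/\omega)$. Integrate these against
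$\omega$ and $1/\omega$, respectively.
\end{proof}

The next proposition replaces the maximal function of a bump by the quantity
\[
\DD(u,r)=\int_{r^\alpha}^\infty\|T_tu\|_1\,\frac{dt}t,
\]
which behaves well on products.

\begin{Prop}\label{dini}
For all $u$, $z$, and $r$,
\[
\|u\|_{H^1(L)}\le C\big(\|u\|_{z,r}+\DD(u,r)\big),\qquad
\DD(u,r)\le C\big(\|u\|_{H^1(L)}+[u]_{z,r}\big).
\]
\end{Prop}

\begin{proof}
For $t\le4r^\alpha$ we have $|T_tu|\le CA_ru$, and
$\|A_ru\|_1\le C\|u\|_{z,r}$ by Lemma \ref{norms}(d). By \eqref{S1} and
\eqref{mono},
\[
\Big\|\sup_{2\tau\le t\le4\tau}|T_tu|\Big\|_1\le C\|T_\tau u\|_1
\le C\int_{\tau/2}^\tau\|T_tu\|_1\,\frac{dt}t .
\]
Summing over $\tau=2^kr^\alpha$, $k\ge1$, proves the first inequality.

For the second, assume that the right-hand side is finite. Let $r_k=K^kr$ with
$K\ge2$, and put
\[
\sigma_k=\|P_{r_k}u\|_1,\qquad
\tau_k=\int|P_{r_k}u(x)|\,(d(x,z)/r_k)^\eta\,dx .
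\]
These numbers are finite, and $\sigma_0+\tau_0\le C[u]_{z,r}$. We have
$P_{r_k}=T_tP_{r_{k-1}}$ with $t\simeq r_k^\alpha$, uniformly in $K$. Since
$d(x,z)^\eta\le d(x,y)^\eta+d(y,z)^\eta$, it follows that
$\tau_k\le C\sigma_{k-1}+CK^{-\eta}\tau_{k-1}$. Fix $K$ so large that
$CK^{-\eta}\le1/2$. Then, for every $J$,
\[
\sum_{k\le J}\tau_k\le C[u]_{z,r}+C\sum_{k\le J}\sigma_k .
\]
On $B(z,r_k)$ we have $|P_{r_k}u|\le C\sigma_{k-1}/|B(z,r_k)|$. Thus, by
\eqref{RD}, for $R\ge1$ and $k\ge1$,
\[
\sigma_k\le CR^{-\kappa_1}\sigma_{k-1}+R^{-\eta}\tau_k
+\int_{r_k/R\le d(x,z)\le Rr_k}\sup_t|T_tu(x)|\,dx .
\]
Sum over $k\le J$, and fix $R$ large enough to absorb the first two terms. The
annuli have bounded overlap, so
$\sum_k\sigma_k\le C(\|u\|_{H^1(L)}+[u]_{z,r})$. Finally,
$\DD(u,r)\le C\sum_k\sigma_k$ by \eqref{mono}.
\end{proof}

For a $(z,r)$-block $b$ and $s>0$, Lemma \ref{time} gives
$\|T_t(I-T_{sr^\alpha})b\|_1\le C\min(1,(sr^\alpha/t)^\theta)$. Hence, by Lemma
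\ref{norms}(d) and Proposition \ref{dini},
\begin{equation}\label{mol}
\DD\big((I-T_{sr^\alpha})b,r\big)\le C\log(2+s),\qquad
\|(I-P_r)b\|_{z,r}+\|(I-P_r)b\|_{H^1(L)}\le C.
\end{equation}

\subsection{Local Hardy spaces}
Fix a scale function $\rho$. We call $u$ \emph{balanced at $(z,r)$} if
$\int u=0$ or $r\ge\rho(z)$. Put
$\beta_{z,r}=|B(z,r)\cap X|^{-1}\chi_{B(z,r)\cap X}$ if $r<\rho(z)$, and
$\beta_{z,r}=0$ otherwise. This is a bounded multiple of a block, and
$u-(\int u)\beta_{z,r}$ is always balanced at $(z,r)$.

\begin{Lem}\label{local}
Let $z\in X$ and $r>0$.
\begin{enumerate}
\item[(a)] A balanced $(z,r)$-block equals $\sum c_ja_j$, where $a_j$ are
$\rho$-atoms of radii at most $2r$ and $\sum|c_j|\le C$.
\item[(b)] $\|u-(\int u)\beta_{z,r}\|_{\Hat(\rho)}\le C\tn u_{z,r}$.
\item[(c)] If $r<\rho(z)<\infty$, then
$c\log(\rho(z)/r)\le\|\beta_{z,r}\|_{\Hat(\rho)}\le C\Lambda(z,r)$.
\end{enumerate}
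\end{Lem}

\begin{proof}
(a) If $r\le\rho(z)$, the block is an atom. Otherwise choose a maximal family of
points $y_j\in B(z,r)\cap X$ with disjoint balls $B(y_j,\rho(y_j)/5)$. Then
$\rho(y_j)\le2r$, the balls $B(y_j,\rho(y_j))$ cover $B(z,r)\cap X$, and their
measures sum to at most $C|B(z,r)|$. Split the block accordingly and use the
Cauchy--Schwarz inequality.

(b) Let $b$ be a $(y,s)$-block with $s\simeq r$ and $d(y,z)\le Cr$. Then
$b-(\int b)\beta_{z,r}$ is a bounded multiple of a balanced $(z,Cr)$-block, so
its norm is bounded by (a). By symmetry it follows that
$\|\beta_{y,s}-\beta_{z,r}\|_{\Hat(\rho)}\le C$ for such $y,s$. Doubling the
radii repeatedly, we get for all $y\in X$
\[
\|\beta_{y,r}-\beta_{z,r}\|_{\Hat(\rho)}\le C\log(2+d(y,z)/r),
\]
and also the upper bound in (c). Hence
$\|b-(\int b)\beta_{z,r}\|_{\Hat(\rho)}\le Cw_{z,r}(y)$ for every $(y,r)$-block
$b$, which gives (b).

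(c) Consider the bounded function
$\phi(x)=\log_+\big(\rho(z)/\max(r,d(x,z))\big)$. Since
$\int\phi\beta_{z,r}=\log(\rho(z)/r)$, it suffices to show that
$|\int a\phi|\le C$ for each $\rho$-atom $a$. Let $a$ be a $(y,s)$-block.

If $d(y,z)\ge2s$, then the oscillation of $\phi$ on $B(y,s)$ is at most $\log3$.
If moreover $s=\rho(y)$, then $\rho(z)\le\frac32d(y,z)$, so $\phi\le\log3$ there.

If $d(y,z)<2s$, put $\phi_0=\log_+(\rho(z)/\max(r,3s))$, which vanishes if
$s=\rho(y)$. On $B(z,3s)$ we have $0\le\phi-\phi_0\le\log(3s/d(x,z))$. The last
function has bounded $L^2$ average on this ball, by \eqref{RD}.
\end{proof}

\section{Proofs of Theorems \ref{thmA}, \ref{thmB}, \ref{thmC}, and \ref{thmD}}\label{sec3}

\subsection{Proof of Theorem \ref{thmA}}
One implication follows from \eqref{mol}. For the other, let $f\in H^1(L)$ and
$f^*=\sup_t|T_tf|$. Fix $p\in(0,1)$ such that
$\delta:=\kappa(1-p)<\min(\e,\alpha\theta)$, and put
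\[
G=\big(\MM((f^*)^p)\big)^{1/p}.
\]
Then $G$ is lower semicontinuous, $|f|\le G$ a.e., and
$\|G\|_{L^1(Y)}\le C\|f\|_{H^1(L)}$. Step 1 below is a variant of an argument of
Str\"omberg and Torchinsky \cite{ST}, also used in \cite{SY}. Step 3 follows
Latter's scheme \cite{Latter}, with averages replaced by the semigroup as in
\cite{DM}. The commutator estimate of Step 2 links the two.

\medskip\noindent\textbf{Step 1.} \emph{For $x\in Y$ and $s\le Cr$,}
\begin{equation}\label{step1}
\int\Phi_r(x,y)|P_sf(y)|\,dy\le C(r/s)^\delta G(x).
\end{equation}
Let $U(s)=\int\Phi_s(x,y)|P_sf(y)|\,dy$ and $s'=2^{-1/\alpha}s$. Since
$P_s=P_{s'}P_{s'}$, \eqref{F2} gives
$|P_sf(y)|\le C(1+d(x,y)/s)^\kappa U(s')$. We use this to estimate the last
factor in $|P_sf|\le(f^*)^p|P_sf|^{1-p}$. The left-hand side of \eqref{step1} is
then at most
\[
C(r/s)^\delta U(s')^{1-p}\int\Phi_r^{\e-\delta}(x,y)f^*(y)^p\,dy
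\le C(r/s)^\delta U(s')^{1-p}G(x)^p .
\]
For $r=s$ this reads $U(s)\le CG(x)^pU(s')^{1-p}$. The numbers
$U(2^{-k/\alpha}s)\le C\|f\|_1/|B(x,2^{-k/\alpha}s)|$ grow at most exponentially
in $k$. Iteration therefore gives $U(s)\le CG(x)$ for all $s$, and \eqref{step1}
follows.

\medskip\noindent\textbf{Step 2.} \emph{Let $\psi$ vanish outside $B=B(z,r)$,
with $|\psi|\le1$ and Lipschitz constant at most $C/r$. If $t\simeq r^\alpha$ and
$x_0\in B(z,9r)$, then}
\begin{equation}\label{step2}
|T_t(\psi f)(x)|\le CG(x_0)\,|B|\,\Phi_r(x,z).
\end{equation}
Put $t_k=2^{-k}t$, $s_k=t_k^{1/\alpha}$, and $f_k=T_{t_k}f$. Then
$f=f_0+\sum_{k\ge1}(I-T_{t_k})f_k$ in $L^1$, and
\begin{equation}\label{comm}
T_t\psi(I-T_{t_k})=T_t(I-T_{t_k})\psi+T_t(T_{t_k}\psi-\psi T_{t_k}).
\end{equation}
By \eqref{S1}, the kernel of $T_{t_k}\psi-\psi T_{t_k}$ at $(y,w)$ is at most
\[
C\Phi_{s_k}^{2\e}(y,w)\Big(\frac{d(y,w)}r\Big)^\e(\chi_B(y)+\chi_B(w))
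\le C2^{-k\e/\alpha}\Phi_{s_k}(y,w)(\chi_B(y)+\chi_B(w)).
\]
Note that $\Phi_r(x,y)\chi_B(y)\le C|B|\Phi_r(x,z)\Phi_r(z,y)$. By Lemma
\ref{time} and \eqref{F4}, the kernel of \eqref{comm} at $(x,w)$ is thus at most
\[
C2^{-k\min(\theta,\e/\alpha)}|B|\,\Phi_r(x,z)\,\Phi_r(z,w).
\]
The kernel of $T_t\psi$ satisfies the same bound with $k=0$. By \eqref{step1},
$\int\Phi_r(z,w)|f_k(w)|\,dw\le C2^{k\delta/\alpha}G(x_0)$. The resulting series
converges by the choice of $\delta$, which proves \eqref{step2}.

\medskip\noindent\textbf{Step 3.} For $k\in\mathbb Z$ let
$\Omega_k=\{x\in Y:G(x)>2^k\}$. This open set has finite measure, so
$\Omega_k\ne Y$. Take a Whitney covering of $\Omega_k$ by balls $B_j=B(z_j,r_j)$
of bounded overlap, with $r_j=d(z_j,Y\setminus\Omega_k)/8$. Take also a partition
of unity $\sum\psi_j=\chi_{\Omega_k}$, where $0\le\psi_j\le\chi_{B_j}$ and
$\psi_j$ has Lipschitz constant at most $C/r_j$. Define
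\[
g_k=\sum_j(I-P_{r_j})(\psi_jf).
\]
Then $\|g_k\|_1\le C\int_{\Omega_k}|f|\to0$ as $k\to\infty$. By \eqref{step2},
\[
\|f-g_k\|_1\le\int_{Y\setminus\Omega_k}|f|+C2^k|\Omega_k|
\le C\int\min(G,2^k)\to0\qquad\text{as }k\to-\infty .
\]
Hence $f=\sum_k(g_k-g_{k+1})$ in $L^1$.

Fix $k$, and let $B_i'=B(z_i',s_i)$ and $\psi_i'$ be the balls and functions of
level $k+1$. Below we only consider pairs with $B_i'\cap B_j\neq\emptyset$. For
these $8s_i\le s_i+9r_j$, so $s_i\le\frac97r_j$ and $B_i'\subseteq B(z_j,4r_j)$.
In particular, $\sum_i|B_i'|\le C|B_j|$ for each $j$. Put
\[
v_{ij}=\psi_i'\psi_jf,\qquad
u_j=\psi_jf\chi_{Y\setminus\Omega_{k+1}}+\sum_iP_{s_i}v_{ij}.
\]
The identity $P_s-P_r=(I-P_r)P_s-(I-P_s)P_r$ gives
\begin{equation}\label{level}
g_k-g_{k+1}=\sum_j(I-P_{r_j})u_j-\sum_{i,j}(I-P_{s_i})P_{r_j}v_{ij},
\end{equation}
with absolute convergence in $L^1$. By \eqref{step2}, applied to $\psi_i'\psi_j$,
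\begin{equation}\label{vij}
|T_tv_{ij}|\le C2^k|B_i'|\,\Phi_{s_i}(\cdot,z_i'),\qquad t\simeq s_i^\alpha .
\end{equation}

We claim that $\|u_j\|_{z_j,r_j}\le C2^k|B_j|$. For the first term of $u_j$ this
is clear, since it is bounded by $2^{k+1}\chi_{B_j}$. For the second term we use
duality. If $h\ge0$ and $\int h^2\Phi_{r_j}(\cdot,z_j)\le1$, then \eqref{vij} and
Lemma \ref{norms}(d) give
\[
\sum_i\int|P_{s_i}v_{ij}|\,h\le C2^k\sum_i\int_{B_i'}A_{r_j}h
\le C2^k\int_{B(z_j,4r_j)}A_{r_j}h\le C2^k|B_j| .
\]
So, by Lemma \ref{norms}(a), $u_j$ is a combination of blocks of radius $r_j$
with sum of the moduli of the coefficients at most $C2^k|B_j|$.

Next, write $P_{r_j}=T_{r_j^\alpha-t}T_t$ with $t=(s_i/2)^\alpha$, so that
$r_j^\alpha-t\simeq r_j^\alpha$. By \eqref{vij} and \eqref{F4},
$|P_{r_j}v_{ij}|\le C2^k|B_i'|\Phi_{r_j}(\cdot,z_i')$. By Lemma \ref{norms}(a)
and (c), $P_{r_j}v_{ij}$ is a combination of blocks of radius $s_i$ with
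coefficient sum at most $C2^k|B_i'|$.

Thus \eqref{level} is a decomposition of the required form, with coefficient sum
at most $C2^k|\Omega_k|$. Since $\sum_k2^k|\Omega_k|\le C\|G\|_1$, the proof is
complete. \qed

\subsection{Proof of Theorem \ref{thmB}}\mbox{}

\noindent\textbf{Proof of (1).} By Theorem \ref{thmA}, the inclusion holds if and
only if the functions $u=(I-P_r)b$, where $b$ is a $(z,r)$-block, are uniformly
bounded in $\Hat(\rho)$. By \eqref{mol} and Lemma \ref{local}(b), this is
equivalent to the uniform boundedness of $(\int u)\beta_{z,r}$ in $\Hat(\rho)$.
By Lemma \ref{local}(c) and $\|u\|_1\le C$, this in turn is equivalent to
$|\int u|\le C/\Lambda(z,r)$. (If $\rho\equiv\infty$, all elements of
$\Hat(\rho)$ have mean zero, and the conclusion is the same.) Since
$\int u=\int b\,(1-m_{r^\alpha})$, the supremum over $b$ gives \eqref{C1}.

\medskip\noindent\textbf{Proof of (2).} The inclusion holds if and only if
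$\rho$-atoms are uniformly bounded in $H^1(L)$. Apply Proposition \ref{dini}.

\medskip\noindent\textbf{Proof of (3).} By \eqref{mono}, condition \eqref{C2}
implies $\|P_{Kr_a}a\|_1\le C/\log K$, hence \eqref{C3}. It remains to deduce
\eqref{C2} from \eqref{C1} and \eqref{C3}.

We first show that for every $\gamma>0$ there is $K\ge2$ such that
\begin{equation}\label{contr}
\tn{P_{Kr}u}_{z,Kr}\le\gamma\tn u_{z,r}
\qquad\text{whenever $u$ is balanced at $(z,r)$.}
\end{equation}
Let $u=\sum c_jb_j$ with $(x_j,r)$-blocks $b_j$ and
$\sum|c_j|w_{z,r}(x_j)\le1$. For $R\ge1$ let $u'$ be the part of the sum with
$d(x_j,z)<Rr$, and let $u''=u'-(\int u')\beta_{z,r}$. Since $u$ is balanced,
$\|u-u''\|_1\le CR^{-\eta}$. Moreover, $u''$ is $C_R$ times a balanced
$(z,(R+1)r)$-block. By Lemma \ref{local}(a), \eqref{mono}, and \eqref{C3},
$\|P_{Jr}u''\|_1\to0$ as $J\to\infty$, uniformly in $u,z,r$. Choosing first $R$
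and then $J\ge1$, we make the $L^1$ norm of $v=P_{Jr}u$ as small as we wish.
By Lemma \ref{norms}(b), $[v]_{z,Jr}\le C$, and for $K\ge2J$
\[
\tn{P_{Kr}u}_{z,Kr}\le C[v]_{z,Kr}\le C\|v\|_1+C(J/K)^\eta[v]_{z,Jr}.
\]
This proves \eqref{contr}.

Let $\DD_S$ be defined as $\DD$, but with the integral restricted to $t\le S$.
Splitting the integral at $t=2R^\alpha$ we get
\begin{equation}\label{shift}
\DD_S(u,r)\le C\log(2R/r)\,\|u\|_1+\DD_S(P_Ru,R),\qquad R\ge r.
\end{equation}
For $u$ balanced at $(z,r)$ put $c_u=\int P_{Kr}u$ and
$u_1=P_{Kr}u-c_u\beta_{z,Kr}$. Then $u_1$ is balanced at $(z,Kr)$. By
\eqref{contr} we can fix $K$ so that $\tn{u_1}_{z,Kr}\le\frac12\tn u_{z,r}$. By
\eqref{shift},
\begin{equation}\label{rec}
\DD_S(u,r)\le C\tn u_{z,r}+\DD_S(u_1,Kr)+|c_u|\,\DD_S(\beta_{z,Kr},Kr).
\end{equation}
We iterate \eqref{rec}. The iteration terminates, because $\DD_S(\cdot,r)=0$ for
$r^\alpha\ge S$. It yields
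\begin{equation}\label{final}
\DD(u,r)\le C\tn u_{z,r},
\end{equation}
provided that the last term of \eqref{rec} is at most $C\tn u_{z,r}$ at each step.

If $Kr\ge\rho(z)$, that term vanishes. In particular, \eqref{final} holds for all
$u$ when $r\ge\rho(z)$. From this, \eqref{shift} with $R=\rho(z)$, and Lemma
\ref{norms}(b), we obtain
\[
\DD(\beta_{z,s},s)\le C\Lambda(z,s),\qquad s<\rho(z)<\infty .
\]
If $Kr<\rho(z)$, then $\int u=0$, so $c_u=\int u\,(m_{(Kr)^\alpha}-1)$. If
$\rho\equiv\infty$, this is zero by \eqref{C1}. Otherwise write $u=\sum c_jb_j$
as above. Since $\rho$ is Lipschitz,
$\Lambda(z,Kr)\le C\Lambda(x_j,Kr)w_{z,r}(x_j)$. Thus \eqref{C1} gives
\[
|c_u|\le C\sum_j\frac{|c_j|}{\Lambda(x_j,Kr)}
\le\frac C{\Lambda(z,Kr)}\sum_j|c_j|\,w_{z,r}(x_j).
\]
So the last term of \eqref{rec} is at most $C\tn u_{z,r}$ in all cases, and
\eqref{final} holds for all balanced $u$. For atoms this is \eqref{C2}. \qed

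\subsection{Proof of Theorem \ref{thmC}}
By the Cauchy--Schwarz inequality, the slices of a $(z,r)$-block $b$ have the form
\begin{equation}\label{slices}
b(\cdot,\hat x_i)=c(\hat x_i)\,b_{\hat x_i},\qquad\int|c(\hat x_i)|\,d\hat x_i\le1,
\end{equation}
where $b_{\hat x_i}$ are $(z_i,r)$-blocks on $X_i$.

\medskip\noindent\textbf{Proof of (1).} Let $u$ satisfy $\|u\|_{z,r}\le1$ and
\eqref{slice}. The other semigroups are uniformly bounded on $L^1$, so
$\|T_tu\|_1\le C\int\|T_t^{[i]}u(\cdot,\hat x_i)\|_1\,d\hat x_i$. The second
inequality of Proposition \ref{dini}, for $L_i$, gives
\[
\DD(u,r)\le C\int\big(\|u(\cdot,\hat x_i)\|_{H^1(L_i)}
+[u(\cdot,\hat x_i)]_{z_i,r}\big)\,d\hat x_i\le C .
\]
The first inequality, for $L$, now gives $\|u\|_{H^1(L)}\le C$.

Conversely, by Theorem \ref{thmA} it suffices to decompose $(I-P_r)b$ for a
$(z,r)$-block $b$. We have
\[
(I-P_r)b=\sum_{i=1}^NP_r^{[1]}\cdots P_r^{[i-1]}(I-P_r^{[i]})b .
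\]
Each term is a bounded multiple of a bump, by Lemma \ref{norms}(d). By
\eqref{slices} and \eqref{mol}, the function $(I-P_r^{[i]})b$ satisfies
\eqref{slice} up to a constant. By \eqref{S1} and Minkowski's inequality, this
property is preserved by $P_r^{[j]}$ for $j\ne i$. The last assertion of (1)
follows by using the same $\e$ for all the operators.

\medskip\noindent\textbf{Proof of (2).} Clearly $\rho$ is a scale function.
Suppose that $H^1(L_i)\subseteq\Hat(\rho_i)$ for all $i$, so that each $L_i$
satisfies \eqref{C1}. Since $m_t(y)=\prod_im_t^{[i]}(y_i)$ and the factors are
bounded,
\[
|1-m_t(y)|\le C\sum_i|1-m_t^{[i]}(y_i)| .
\]
As $\rho(z)\le\rho_i(z_i)$, condition \eqref{C1} holds for $L$ and $\rho$. Hence
$H^1(L)\subseteq\Hat(\rho)$.

Suppose now that $H^1(L_i)\supseteq\Hat(\rho_i)$ for all $i$. Let $a$ be a
$\rho$-atom, with center $z$ and radius $r$. If $r=\rho(z)=\rho_i(z_i)$, then the
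blocks $a_{\hat x_i}$ from \eqref{slices} are $\rho_i$-atoms. If $r<\rho(z)$, let
$\Pi_i$ be the orthogonal projection of $L^2(B(z,r)\cap X)$ given by averaging in
$x_i$. Then $\Pi_1\cdots\Pi_Na=0$, so
\[
a=\sum_{i=1}^N(I-\Pi_i)\Pi_1\cdots\Pi_{i-1}a .
\]
The $i$th term is a $(z,r)$-block with mean zero in $x_i$, so its slices are
multiples of $\rho_i$-atoms. In both cases (1) gives $\|a\|_{H^1(L)}\le C$. \qed

\subsection{Proof of Theorem \ref{thmD}}
Bochner's subordination formula states that
\[
K_r:=\exp(-r^{\alpha\nu}L^\nu)=\int_0^\infty T_{sr^\alpha}\,d\mu_\nu(s),
\]
where $\mu_\nu$ is the probability measure with Laplace transform
$\exp(-\lambda^\nu)$. Its moments $\int s^\gamma d\mu_\nu(s)$ are finite for all
real $\gamma<\nu$. Decrease $\e$ so that $2\ell\e<\alpha\nu$. Then \eqref{F2}
gives $|K_r(x,y)|\le C\Phi_r^{2\e}(x,y)$, and \eqref{S2} is inherited by
integration. Thus $L^\nu$ has order $\alpha\nu$. The formula also gives
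$\|f\|_{H^1(L^\nu)}\le\|f\|_{H^1(L)}$.

For the converse, apply Theorem \ref{thmA} to $L^\nu$. It suffices to estimate
$u=(I-K_r)b$ in $H^1(L)$, where $b$ is a $(z,r)$-block. We have
$\|u\|_{z,r}\le C$ and, by \eqref{mol},
\[
\DD(u,r)\le\int_0^\infty\DD\big((I-T_{sr^\alpha})b,r\big)\,d\mu_\nu(s)
\le C\int_0^\infty\log(2+s)\,d\mu_\nu(s)\le C .
\]
Proposition \ref{dini} completes the proof. \qed

\section{Applications}\label{sec4}
In this section $Y=\R^n$, $\alpha=2$, and $\rho$ is finite.

\subsection{Semigroups dominated by the heat semigroup}

\begin{Prop}\label{dom}
Let $L$ be nonnegative and self-adjoint, with $0\le T_t(x,y)\le H_t(x,y)$. Then
$H^1(L)=\Hat(\rho)$ if and only if \eqref{C1} holds and, for some $K\ge1$ and $c>0$,
\begin{equation}\label{C4}
\int_{B(z,K\rho(z))\cap X}\big(1-m_{K^2\rho(z)^2}\big)\ge c\rho(z)^n,
\qquad z\in X.\tag{$C_4$}
\end{equation}
\end{Prop}

\begin{proof}
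Note that $0\le m_t\le1$ and that $m_t$ decreases in $t$. Let
$B_z=B(z,\rho(z))\cap X$. Applying \eqref{C3} to the atom
$|B(z,\rho(z))|^{-1}\chi_{B_z}$ gives \eqref{C4}. By Theorem \ref{thmB}, it
remains to deduce \eqref{C3} from \eqref{C1} and \eqref{C4}.

Let $t=K^2\rho(z)^2$. On $B_z$ we have
\[
m_{2t}=T_tm_t\le1-H_t\big((1-m_t)\chi_X\big)\le1-c',\qquad c'>0.
\]
The function $\vartheta(s)=\sup_z\|m_{s\rho(z)^2}\|_{L^\infty(B_z)}$ is
nonincreasing. On $B(z,R\rho(z))\cap X$ we have $\rho\le(R+1)\rho(z)$. So the
identity $m_{2t+s\rho(z)^2}=T_{2t}m_{s\rho(z)^2}$ gives
\[
\vartheta(2K^2+s)\le(1-c')\,\vartheta\big(s/(R+1)^2\big)+C/R .
\]
Letting $s\to\infty$ and then $R\to\infty$ shows that $\vartheta(s)\to0$.

Let $a$ be a $\rho$-atom with center $z$ and radius $r$, and let $1\le J\le R$,
$A\ge1$. If $\rho(z)\le Ar$, then $\|P_{Rr}a\|_1\le\vartheta(R^2/A^2)$. If
$\rho(z)>Ar$, then $a$ has mean zero. Since $H_t-T_t$ has a nonnegative kernel,
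\eqref{C1} gives
\[
\|P_{Rr}a\|_1\le\|P_{Jr}a\|_1\le\|H_{J^2r^2}a\|_1+\int|a|\,(1-m_{J^2r^2})
\le\frac CJ+\frac{C_J}{\log(2+A/J)} .
\]
Choosing $J$, $A$, and $R$ large, in this order, proves \eqref{C3}.
\end{proof}

\subsection{Schr\"odinger operators}
Let $L=-\Delta+V$, to which Proposition \ref{dom} applies. Put
\[
W_r=\int_0^\infty e^{-s}(1-m_{sr^2})\,ds=1-(I+r^2L)^{-1}1 .
\]
This function increases with $r$ and with $V$, and $1-m_{r^2}\le eW_r$. Let
$\EE^*(y,r)=\sup\{\EE(x,s):x\in B(y,2r),\ s\le r\}$. For $k\in\mathbb Z^n$ we
write $|k|=\max|k_i|$.

\begin{Lem}\label{energy}
For all $z$ and $r$,
\begin{align}
\EE(z,r)&\le Cr^{-n}\int_{B(z,2r)}W_r,\label{Ea}\\
r^{-n}\int_{B(z,r)}W_r&\le C\sum_{k\in\mathbb Z^n}e^{-|k|}\EE(z+2rk,r),\label{Eb}\\
\Big(r^{-n}\int_{B(z,r)}W_r^2\Big)^{1/2}
&\le C\sum_{k\in\mathbb Z^n}e^{-|k|}\EE^*(z+2rk,r).\label{Ec}
\end{align}
\end{Lem}

\begin{proof}
By scaling we take $r=1$. If $V_j\uparrow V$, then the corresponding functions
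$W_r$ increase to the one for $V$, by the Feynman--Kac formula. The same holds for
$\EE$, by weak compactness in $W^{1,2}$ and Fatou's lemma. So we may assume that
$V$ is bounded and compactly supported. Then $W=W_1\in W^{2,2}(\R^n)$,
$0\le W\le1$, and
\[
(1-\Delta)W=F,\qquad F:=V(1-W)\ge0 .
\]
Let $\zeta$ be a smooth cutoff supported in $B(z,2)$ and equal to $1$ on
$B(z,1)$. Testing the equation with $\zeta^2$ and with $\zeta^2W$ gives
\[
\int\zeta^2F\le C\int_{B(z,2)}W,\qquad
\int\zeta^2(|\nabla W|^2+W^2)=\int\zeta^2WF+\frac12\int W^2\Delta(\zeta^2).
\]
Since $V(1-W)^2\le F$, the choice $\varphi=1-W$ proves \eqref{Ea}.

Now let $B=B(x,s)$ with $s\le1$, and let $v$ be the function $W_s$ associated
with the potential $V\chi_B$. Then $v\le W$, and $v$ minimizes
\[
\int_{\R^n}\big(s^2|\nabla v|^2+v^2+s^2V\chi_B(1-v)^2\big)
\]
over $W^{1,2}(\R^n)$. By the Euler--Lagrange equation, the minimum equals
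$s^2\int_BV(1-v)$. Taking Sobolev extensions of $1-\varphi$ from $B$ as
competitors, we see that it is at most $Cs^n\EE(x,s)$. Therefore
\begin{equation}\label{morrey}
\int_{B(x,s)}F\le Cs^{n-2}\EE(x,s),\qquad s\le1 .
\end{equation}
Write $W=\sum_k(1-\Delta)^{-1}F_k$ with $F_k=F\chi_{B(z+2k,1)}$. The kernel of
$(1-\Delta)^{-1}$ is integrable and is at most $Ce^{-|x|/2}$ for $|x|\ge1$. With
\eqref{morrey}, this gives \eqref{Eb}, and it handles the terms with $|k|\ge2$ in
\eqref{Ec}. For the other terms put $\EE^*=\EE^*(z+2k,1)$. By \eqref{morrey},
$\|F_k\|_1\le C\EE^*$ and $H_tF_k\le C\EE^*\max(1,1/t)$. Hence
\[
\|(1-\Delta)^{-1}F_k\|_2^2=\int_0^\infty te^{-t}\langle H_tF_k,F_k\rangle\,dt
\le C(\EE^*)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{corS}]
By Proposition \ref{dom}, it suffices to show that the two conditions in
\eqref{Econd} are equivalent to \eqref{C1} and \eqref{C4}, respectively.

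If $\EE\le C/\Lambda$, then $\EE^*(z+2rk,r)\le C(1+|k|)/\Lambda(z,r)$, because
$\rho$ is Lipschitz. So \eqref{Ec} gives \eqref{C1}. Conversely, \eqref{C1} at the
radius $(2+\sqrt s)r$ and the monotonicity of $m_t$ give
\[
r^{-n}\int_{B(z,2r)}(1-m_{sr^2})\le C(1+s)^{n/2+1}/\Lambda(z,r).
\]
Integrate against $e^{-s}\,ds$ and use \eqref{Ea} to get $\EE\le C/\Lambda$.

Let $R=K\rho(z)$. If $\EE(z,R)\ge c$, then \eqref{Ea} and the inequality
$W_R\le1-m_{SR^2}+e^{-S}$, for a large fixed $S$, give \eqref{C4} with $K\sqrt S$
in place of $K$. Conversely, assume \eqref{C4}. By \eqref{Eb} and $\EE\le1$,
there are constants $J$ and $c'>0$ such that $\EE(z+2Rk,R)\ge c'$ for some
$|k|\le J$. Restricting test functions to this cube, we get
$\EE(z,(2J+1)R)\ge c''>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corex}]
Directly from the definition, with $B=B(z,r)$,
\[
\tfrac12\min\big(1,r^2\inf_BV\big)\le\EE(z,r)\le r^2|B|^{-1}\int_BV .
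\]
Thus $\EE(z,1)\ge1/2$. For $r\le1/2$, splitting $V$ at $|x|=\sqrt r$ gives
\[
\EE(z,r)\le C(\log1/r)^{-\sigma},\qquad\text{while}\qquad
\EE(0,r)\ge c(\log1/r)^{-\sigma}.
\]
So \eqref{Econd} holds with $\rho\equiv1$ exactly when $\sigma\ge1$. Finally, the
second estimate in \eqref{old} with $\delta\in(0,1)$, applied to a cuboid
containing the origin, would give $1-m_t\le Ct^\delta$ near the origin. By
\eqref{Ea} we would have $\EE(0,r)\le Cr^{2\delta}$ for small $r$, which is false.
\end{proof}

\section*{Appendix}
Let $X\subseteq\R^n$ be a product of intervals. An admissible covering $\qq$ from
\cite{KPP} consists of cuboids $Q$ with comparable sides and diameters $d_Q$,
which cover $X$ and overlap in null sets. The set $Q^*$ is a fixed slight dilation
of $Q$, intersected with $X$. It is chosen so that all cuboids meeting $Q^*$ have
diameter comparable to $d_Q$. The space $\Hat(\qq)$ is generated by the functions
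$|Q|^{-1}\chi_Q$ and by the classical $L^\infty$ atoms on cubes (intersected with
$X$) that lie in some $Q^*$. The covering $\qq_1\boxtimes\dots\boxtimes\qq_N$ is
obtained by cutting each $Q_1\times\dots\times Q_N$ into cuboids with sides
comparable to $\min_id_{Q_i}$.

The function
\[
\rho(x)=\inf_{Q'\in\qq}\big(d_{Q'}+d(x,Q')\big)
\]
is $1$-Lipschitz. If $x\in Q$, then each $Q'$ either meets $Q^*$ or satisfies
$d(x,Q')\ge cd_Q$. Hence $cd_Q\le\rho\le d_Q$ on $Q$, and $\rho$ is a scale
function. For the product covering, $\min_i\rho_i(x_i)\simeq d_Q$ on each of its
cuboids.

\medskip\noindent\textbf{Lemma.} \emph{If $\rho$ is a scale function with
$\rho\simeq d_Q$ on each $Q\in\qq$, then $\Hat(\qq)=\Hat(\rho)$.}

\begin{proof}
Every generator of $\Hat(\qq)$ is a bounded multiple of a balanced block. So
$\Hat(\qq)\subseteq\Hat(\rho)$ by Lemma \ref{local}(a).

For the converse we use the equivalence of $L^2$ and $L^\infty$ atoms
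\cite[Thm.~A]{CW}. It says that a function $g$ of mean zero on a cuboid $R$ with
comparable sides is a combination of $L^\infty$ atoms of $R$, with coefficient sum
at most $C|R|^{1/2}\|g\|_2$. Let $a$ be a $\rho$-atom with center $z\in Q$ and
radius $r$. If $r\le cd_Q$ with $c$ small, then $a$ has mean zero and is supported
well inside $Q^*$, so this fact applies directly.

Otherwise $r\simeq d_Q$. Every $Q'$ meeting $B(z,r)$ has $d_{Q'}\le Cr$, so
$\sum_{Q'}|Q'|^{1/2}\|a\chi_{Q'}\|_2\le C$. Each $a\chi_{Q'}$ is a multiple of
$|Q'|^{-1}\chi_{Q'}$ plus a function of mean zero on $Q'$. Cover $Q'$ by a chain
of boundedly many overlapping cubes of radius $cd_{Q'}$. Moving averages along the
chain, we write the latter function as a sum of functions of mean zero on these
cubes, with $L^2$ norms at most $C\|a\chi_{Q'}\|_2$. The first case applies to
each of them.
\end{proof}

\begin{thebibliography}{99}

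\bibitem{BZ} F.~Bernicot and J.~Zhao, \emph{New abstract Hardy spaces},
J. Funct. Anal. \textbf{255} (2008), 1761--1796.

\bibitem{BDL} T.A.~Bui, X.T.~Duong, and F.K.~Ly, \emph{Maximal function
characterizations for new local Hardy type spaces on spaces of homogeneous type},
Trans. Amer. Math. Soc. \textbf{370} (2018), 7229--7292.

\bibitem{BLL} T.A.~Bui, J.~Li, and F.K.~Ly, \emph{$T1$ criteria for generalised
Calder\'on--Zygmund type operators on Hardy and BMO spaces associated to
Schr\"odinger operators and applications}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
\textbf{18} (2018).

\bibitem{CW} R.R.~Coifman and G.~Weiss, \emph{Extensions of Hardy spaces and their
use in analysis}, Bull. Amer. Math. Soc. \textbf{83} (1977), 569--645.

\bibitem{DLPV} G.~Dafni, C.H.~Lau, T.~Picon, and C.~Vasconcelos, \emph{Necessary
cancellation conditions for the boundedness of operators on local Hardy spaces},
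arXiv:2210.05786.

\bibitem{DaYu} G.~Dafni and H.~Yue, \emph{Some characterizations of local bmo and
$h^1$ on metric measure spaces}, Anal. Math. Phys. \textbf{2} (2012), 285--318.

\bibitem{DDSY} D.~Deng, X.T.~Duong, A.~Sikora, and L.~Yan, \emph{Comparison of the
classical BMO with the BMO spaces associated with operators and applications},
Rev. Mat. Iberoam. \textbf{24} (2008), 267--296.

\bibitem{DM} X.T.~Duong and A.~McIntosh, \emph{Singular integral operators with
non-smooth kernels on irregular domains}, Rev. Mat. Iberoam. \textbf{15} (1999),
233--265.

\bibitem{DY} X.T.~Duong and L.~Yan, \emph{New function spaces of BMO type, the
John--Nirenberg inequality, interpolation, and applications}, Comm. Pure Appl.
Math. \textbf{58} (2005), 1375--1420.

\bibitem{DZ} J.~Dziuba\'nski and J.~Zienkiewicz, \emph{Hardy spaces $H^1$ for
Schr\"odinger operators with certain potentials}, Studia Math. \textbf{164} (2004),
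39--53.

\bibitem{Goldberg} D.~Goldberg, \emph{A local version of real Hardy spaces},
Duke Math. J. \textbf{46} (1979), 27--42.

\bibitem{KS} E.~Kania-Strojec, \emph{The atomic Hardy space for a general Bessel
operator}, arXiv:2004.14434.

\bibitem{KPP} E.~Kania-Strojec, P.~Plewa, and M.~Preisner, \emph{Local atomic
decompositions for multidimensional Hardy spaces}, arXiv:1810.06937.

\bibitem{Latter} R.H.~Latter, \emph{A characterization of $H^p(\mathbf R^n)$ in
terms of atoms}, Studia Math. \textbf{62} (1978), 93--101.

\bibitem{SY} L.~Song and L.~Yan, \emph{Maximal function characterizations for Hardy
spaces associated to nonnegative self-adjoint operators on spaces of homogeneous
type}, arXiv:1605.07701.

\bibitem{ST} J.-O.~Str\"omberg and A.~Torchinsky, \emph{Weighted Hardy spaces},
Lecture Notes in Math., vol.~1381, Springer, Berlin, 1989.

\bibitem{Taylor} M.~Taylor, \emph{Scattering length and the spectrum of
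$-\Delta+V$}, Canad. Math. Bull. \textbf{49} (2006), 144--151.

\bibitem{YZ} D.~Yang and Y.~Zhou, \emph{Localized Hardy spaces $H^1$ related to
admissible functions on RD-spaces and applications to Schr\"odinger operators},
Trans. Amer. Math. Soc. \textbf{363} (2011), 1197--1239.

\end{thebibliography}
\end{document}
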